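\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exthm}[equation]{Example}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Localization without uncountable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every clique of prime ideals in the enveloping algebra of a
finite dimensional solvable Lie algebra is classically localizable, over any
field of characteristic zero. More generally, for non-PI primes in a finitely
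generated noetherian algebra of finite Gelfand--Kirillov dimension, the
uncountable base field in the localization theorem of Stafford and Warfield may
be replaced by any infinite field.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $R$ be a left and right noetherian algebra over a field $k$. We call $R$
{\it affine} if it is finitely generated over $k$. For a prime ideal $P$, write
$\cC(P)$ for the set of elements that are regular modulo $P$, write $Q(P)$ for
the Goldie quotient ring of $R/P$, and write $Z(P)$ for the centre of $Q(P)$.
The {\it Goldie rank} of $P$ is the length of $Q(P)$. For a set $X$ of primes
put $\cC(X)=\bigcap_{P\in X}\cC(P)$. The set $X$ satisfies the {\it right
intersection condition} if every right ideal that meets $\cC(P)$ for each
$P\in X$ also meets $\cC(X)$. The {\it intersection condition} is the
conjunction of this and its left-handed version.

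One can rarely localize $R$ at a single prime. The natural substitute is to
localize at a {\it clique}, that is, a connected component of the graph of
links between primes (see Section~\ref{cliques}). Whether this is possible in
rings with the second layer condition is one of the test problems in
\cite[Appendix]{GW}. By a theorem of Jategaonkar \cite[Theorem~7.1.5]{Ja}, it
comes down to the intersection condition, which is a form of prime avoidance
for infinitely many primes.

There are two classical positive results. M\"uller \cite{Mu} proved that cliques
are localizable in affine noetherian algebras satisfying a polynomial identity
(PI). Stafford \cite[\S4]{St} and Warfield \cite[Theorem~8]{Wa} proved the
intersection condition for cliques of bounded Goldie rank when $k$ is
uncountable. The latter result covers the enveloping algebras of complex
solvable Lie algebras, whose Ore sets had been studied by Brown \cite{Br}. Its
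proof rests on the countability of cliques: one chooses scalars that avoid
countably many bad values. It therefore leaves open the case of a countable
field, even for enveloping algebras over $\mathbb Q$ or $\overline{\mathbb Q}$.

We settle that case. The main step is the following theorem, in which
noncommutativity does the work that was previously done by the size of the
field.

\begin{thm}\label{main}
Let $R$ be an affine noetherian algebra over an infinite field $k$, with
$\GKdim R<\infty$, and let $d$ be the integer part of $\GKdim R$. Let $X$ be a
set of prime ideals of Goldie rank at most $r$. Assume that
$$\dim_{Z(P)}Q(P)>r^2d\qquad\text{for all but finitely many }P\in X;$$
this holds, in particular, if no $R/P$ with $P\in X$ is PI. Then $X$ satisfies
the intersection condition.
\end{thm}

The set $X$ need not be a clique, and it need not be countable. In particular
the theorem goes beyond that of Stafford and Warfield even when $k=\mathbb C$;
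see Example~\ref{uncountable}. Its consequence for general cliques is
Theorem~\ref{cliquethm}, and the motivating case is the following.

\begin{thm}\label{env}
Let $\fg$ be a finite dimensional solvable Lie algebra over any field of
characteristic zero. Then every clique of $U(\fg)$ is classically localizable.
\end{thm}

The idea behind Theorem~\ref{main} is a comparison of two dimensions. The growth
of $R$ shows that its primes can only move in families with at most $d$
parameters. On the other hand, if $R/P$ is far from commutative, then it takes
more than $d$ conditions to make an element a zero divisor modulo $P$. So a
general element of a suitable right ideal is regular modulo all the primes at
once. This is made precise in Section~\ref{proof}. Section~\ref{examples}
contains the proof of Theorem~\ref{env}, an application to quantum matrices,
and a list of the cases that our method does not reach.

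\section{Proof of Theorem~\ref{main}}\label{proof}

Throughout this section $R$ is an affine noetherian $k$-algebra and $V$ is a
finite dimensional generating subspace of $R$ with $1\in V$. We use the same
symbols for elements of $R$ and for their images in the rings $Q(P)$. Goldie's
theorem and its usual consequences \cite[Chapter~6]{GW} are used without
comment. Thus, in a prime noetherian ring, every nonzero ideal contains a
regular element, and an element that is not regular has both a nonzero left
annihilator and a nonzero right annihilator.

We begin with two well known facts. Sharper forms of the first can be found in
\cite{SZ}.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(1)] For every prime $P$ of $R$ one has $\trdeg_kZ(P)\leq\GKdim R$.
\item[(2)] Let $A$ be a prime noetherian subring of an artinian ring $S$.
Suppose that $Je\neq0$ for every nonzero ideal $J$ of $A$ and every nonzero
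$e\in S$. Then each regular element of $A$ is a unit in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z_1,\dots,z_m\in Z(P)$ be algebraically independent over $k$. Choose a
regular element $c\in R/P$ with $z_ic\in R/P$ for all $i$, and put
$W=kc+\sum_ikz_ic$. Then $W^n$ has a basis consisting of the elements $zc^n$,
where $z$ runs over the monomials of degree at most $n$ in the $z_i$. Hence
$m\leq\GKdim R/P\leq\GKdim R$.

(2) Let $T$ be the set of $e\in S$ such that $ce=0$ for some regular $c\in A$.
By the left Ore condition, $T$ is an $(A,S)$-subbimodule of $S$. Finitely many
elements generate $T$ as a right ideal, and a single regular element $c$
annihilates all of them. Thus $cT=0$, whence $(AcA)T=0$ and $T=0$. So left
multiplication by a regular element of $A$ is an injective endomorphism of
$S_S$. Since $S$ is artinian, that element is a unit.
\end{proof}

The next lemma is where noncommutativity enters. What matters is that the
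exponent $N$ does not depend on the prime.

\begin{lem}\label{spread}
Let $r\geq1$ and $d\geq0$ be integers, and put $N=r^2d+2r-2$. Let $P$ be a
prime of Goldie rank at most $r$ with $\dim_{Z(P)}Q(P)>r^2d$. Then, for all
nonzero $w,v\in Q(P)$, the set $wV^Nv$ spans a space of dimension greater than
$d$ over $Z(P)$.
\end{lem}

\begin{proof}
Write $Z=Z(P)$ and $Q=Q(P)=M_s(\Delta)$, where $\Delta$ is a division ring and
$s\leq r$. Replacing $w$ by one of its nonzero rows and $v$ by one of its
nonzero columns cannot increase the dimension in question. So assume that $w$
is a row vector and $v$ is a column vector.

Consider the ascending chain of right $\Delta$-subspaces $V^jv\Delta$ of
$\Delta^s$. If two consecutive terms are equal, then that term $E$ is stable
under $R$. Regular elements of $R/P$ act injectively, hence bijectively, on the
finite dimensional $\Delta$-space $E$. Thus $E$ is stable under $Q$, and
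$E=\Delta^s$. It follows that $V^{s-1}v\Delta=\Delta^s$. Choose
$b_1,\dots,b_s\in V^{s-1}$ such that the columns $b_jv$ form a basis.
Symmetrically, choose $c_1,\dots,c_s\in V^{s-1}$ such that the rows $wc_i$ form
a basis. The $Z$-linear map
$$Q\longrightarrow M_s(\Delta),\qquad x\longmapsto(wc_i\,x\,b_jv)_{i,j}$$
is multiplication on the two sides by invertible matrices, so it is injective.
Therefore
\begin{equation}\label{ineq}
\dim_ZZV^n\;\leq\;s^2\dim_ZZ\,wV^{n+2s-2}v\qquad\text{for all }n\geq0.
\end{equation}

The chain of spaces $ZV^n$ increases strictly unless it has reached the
subalgebra $Z\cdot(R/P)$. If that subalgebra is finite dimensional over $Z$,
then it contains the inverses of the regular elements of $R/P$, and so equals
$Q$. Hence $\dim_ZZV^n\geq\min\{n+1,\dim_ZQ\}$. For $n=r^2d$ the left side of
\eqref{ineq} thus exceeds $r^2d\geq s^2d$. As $n+2s-2\leq N$, the lemma follows.
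\end{proof}

The heart of the paper is the next proposition. Its proof passes to a limit of
primes of bounded Goldie rank, in the spirit of the continuity arguments of
\cite{St} and \cite{Wa}. It then uses the first order condition satisfied by a
family of singular matrices, which is familiar from linear algebra
(compare \cite{Fl}).

\begin{prop}\label{generic}
Let $k$ be infinite, and let $d$ be an integer such that $\trdeg_kZ(P)\leq d$
for every prime $P$ of $R$. Let $X$ be a set of primes of bounded Goldie rank,
and let $u_1,\dots,u_n\in R$. Assume that, for every $P\in X$ and all nonzero
$w,v\in Q(P)$, the elements $wu_jv$ span a space of dimension greater than $d$
over $Z(P)$.

Then there is a nonzero polynomial $f\in k[T_1,\dots,T_n]$ such that
$\sum_j\lambda_ju_j\in\cC(X)$ for every $\lambda\in k^n$ with
$f(\lambda)\neq0$.
\end{prop}

\begin{proof}
Suppose not. Then the set $\Lambda$ of those $\lambda\in k^n$ for which
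$\sum_j\lambda_ju_j\notin\cC(X)$ is Zariski dense. For each
$\lambda\in\Lambda$ choose $P_\lambda\in X$ with
$\sum_j\lambda_ju_j\notin\cC(P_\lambda)$. By density there is an ultrafilter
$\cU$ on $\Lambda$ that contains $\{\lambda\in\Lambda:f(\lambda)\neq0\}$ for
every nonzero polynomial $f$. ``Almost all'' will refer to $\cU$. Form the
ultraproducts
$$S=\prod_{\lambda}Q(P_\lambda)\Big/\cU\qquad\text{and}\qquad
C=\prod_{\lambda}Z(P_\lambda)\Big/\cU.$$
Almost all the $P_\lambda$ have the same Goldie rank, so $S$ is a simple
artinian ring, and $C$ is a central subfield of $S$. Let $\pi:R\to S$ be the
diagonal map, and let $t_j\in C$ be the class of the function
$\lambda\mapsto\lambda_j$. By the choice of $\cU$, the elements $t_1,\dots,t_n$
are algebraically independent over $k$. By the choice of the $P_\lambda$, the
element
$$c=\sum_{j=1}^nt_j\pi(u_j)$$
is not a unit in $S$.

We first identify a quotient ring of $\pi(R)$ inside $S$. Let $J$ be an ideal
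of $R$, and suppose that $\pi(J)e=0$ for some nonzero $e=(e_\lambda)\in S$. As
$J$ is a finitely generated left ideal, for almost all $\lambda$ we have both
$Je_\lambda=0$ and $e_\lambda\neq0$. For such $\lambda$ the ideal $J$ does not
meet $\cC(P_\lambda)$, and so $J\subseteq P_\lambda$. Hence $\pi(J)=0$. Taking
$e\in\pi(R)$ shows that $P=\ker\pi$ is prime, and Lemma~\ref{basic}(2) then
shows that $\pi$ induces an embedding of $Q=Q(P)$ in $S$. We regard this as an
inclusion and drop $\pi$ from the notation.

Put $Z=Z(P)$. An element $z=(z_\lambda)$ of $Z$ commutes with a finite basis of
$V$. Thus $z_\lambda$ commutes with $V$, and so is central in $Q(P_\lambda)$,
for almost all $\lambda$. This shows that $Z\subseteq C$. Let
$F=Z(t_1,\dots,t_n)\subseteq C$. Since $\trdeg_kF\geq n$ and $\trdeg_kZ\leq d$,
we have
\begin{equation}\label{trdeg}
\trdeg_ZF\geq n-d.
\end{equation}

The ring $B=Q\otimes_ZF$ is simple, because $Q$ is simple with centre $Z$. It
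is noetherian, being a central localization of a factor of
$Q[T_1,\dots,T_n]$. By simplicity, the multiplication map $B\to S$ is
injective, and the hypothesis of Lemma~\ref{basic}(2) holds for the subring
$B$. Now $c$ lies in $B$ and is not a unit in $S$, so $c$ is not regular in
$B$. Choose nonzero elements $w,v\in B$ with
$$wc=0=cv.$$

Every $\delta\in\Der_Z(F)$ extends to the derivation $1\otimes\delta$ of $B$,
which vanishes on $Q$. Apply it to the equation $cv=0$ and multiply on the left
by $w$. Since $wc=0$, the result is
\begin{equation}\label{tangent}
\sum_{j=1}^n\delta(t_j)\,wu_jv=0.
\end{equation}
In any characteristic, the space of derivations of a finitely generated field
extension has dimension at least the transcendence degree. Moreover, $\delta$
is determined by the vector $(\delta(t_1),\dots,\delta(t_n))$. By \eqref{trdeg}
these vectors therefore fill a subspace of $F^n$ of dimension at least $n-d$.
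Hence \eqref{tangent} shows that the $wu_jv$ span a space of dimension at most
$d$ over $F$, and so also over $C$.

However, if $w=(w_\lambda)$ and $v=(v_\lambda)$, then $w_\lambda$ and
$v_\lambda$ are nonzero for almost all $\lambda$. By hypothesis, for each such
$\lambda$ some $d+1$ of the elements $w_\lambda u_jv_\lambda$ are linearly
independent over $Z(P_\lambda)$. There are only finitely many sets of $d+1$
indices, so one set serves for almost all $\lambda$. The corresponding elements
$wu_jv$ are linearly independent over $C$. This is a contradiction.
\end{proof}

\vskip 3pt
\noindent
{\it Proof of Theorem~\ref{main}.}
The hypotheses are left-right symmetric, so it is enough to prove the right
intersection condition. Let $I=a_1R+\dots+a_hR$ be a right ideal that meets
$\cC(P)$ for every $P\in X$. Let $P_1,\dots,P_e$ be the members of $X$ with
$\dim_{Z(P)}Q(P)\leq r^2d$, and let $X'$ consist of the others. Choose
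$c_i\in I\cap\cC(P_i)$ for $1\leq i\leq e$. With $N$ as in Lemma~\ref{spread},
let $u_1,\dots,u_n$ be a basis of
$$L=\sum_{i=1}^ha_iV^N+\sum_{i=1}^ekc_i\;\subseteq\;I.$$

Let $P\in X'$ and let $w,v\in Q(P)$ be nonzero. Since
$\sum_ia_iQ(P)=Q(P)$, we have $wa_i\neq0$ for some $i$. Lemma~\ref{spread},
applied to $wa_i$ and $v$, shows that $wLv$ spans a space of dimension greater
than $d$ over $Z(P)$. In view of Lemma~\ref{basic}(1),
Proposition~\ref{generic} applies to $X'$. It provides a nonempty Zariski open
subset $L^\circ$ of $L$ with $L^\circ\subseteq\cC(X')$.

It remains to deal with the $P_i$. If $x$ is a unit in a simple artinian
$k$-algebra and $y$ is any element, then $x+\mu y$ is a unit for all but
finitely many $\mu\in k$. Indeed, on the simple module the eigenspaces of
$x^{-1}y$ for distinct eigenvalues in $k$ are independent. Suppose now that
$c\in L^\circ$ is regular modulo $P_1,\dots,P_{i-1}$. For all but finitely many
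$\mu\in k^\times$, the element $c+\mu c_i=\mu(c_i+\mu^{-1}c)$ then lies in
$L^\circ$ and is regular modulo $P_1,\dots,P_i$. As $k$ is infinite, induction
on $i$ produces an element of $I\cap\cC(X)$.
\qed
\vskip 3pt

\begin{rem}
The Gelfand--Kirillov dimension was used only through Lemma~\ref{basic}(1).
Thus Theorem~\ref{main} holds for any affine noetherian algebra over an
infinite field, provided that $d$ is taken to be a finite bound for the
transcendence degrees of the fields $Z(P)$.
\end{rem}

\section{Cliques}\label{cliques}

We recall the terminology of \cite{Ja} and \cite[Chapters~12 and~14]{GW}. There
is a {\it link} $P\rightsquigarrow P'$ between two primes of a noetherian ring
$R$ if, for some ideal $A$ with $PP'\subseteq A\subsetneq P\cap P'$, the
bimodule $(P\cap P')/A$ is torsion-free both as a left $R/P$-module and as a
right $R/P'$-module. A set $X$ of primes is {\it classically localizable} if
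$\cC(X)$ is an Ore set and the localization $R_X$ has the following properties
on both sides: $R_X/PR_X$ is artinian for each $P\in X$; every primitive ideal
of $R_X$ is one of the $PR_X$; and the injective hull of every simple module is
the union of its socle series. The {\it second layer condition} will only occur
as a hypothesis, and we refer to the same sources for its definition.

\begin{thm}[{\cite[Theorem~7.1.5]{Ja}}]\label{criterion}
A set $X$ of primes in a noetherian ring is classically localizable if and only
if it is a union of cliques, its members are pairwise incomparable, and it
satisfies both the second layer condition and the intersection condition.
\end{thm}

We also need some standard properties of links.

\begin{lem}\label{links}
Let $R$ be a noetherian algebra with $\GKdim R<\infty$, and let $P$ and $P'$ be
primes of $R$.
\begin{enumerate}
\item[(1)] If $P$ and $P'$ lie in the same clique, then
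$\GKdim R/P=\GKdim R/P'$, and $R/P$ is PI if and only if $R/P'$ is PI.
\item[(2)] If $P\subsetneq P'$, then $\GKdim R/P'<\GKdim R/P$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we may assume that $P\rightsquigarrow P'$. The linking bimodule $M$ is
finitely generated and torsion-free on both sides, so the equality of
dimensions follows from \cite[Chapter~5]{KL}. The ring $R/P$ acts faithfully on
the finitely generated $Q(P')$-module $M\otimes_{R/P'}Q(P')$. If $R/P'$ is PI,
then $Q(P')$ is finite dimensional over its centre by Posner's theorem, and so
$R/P$ is PI. The converse is symmetric. Part (2) holds by
\cite[Proposition~3.15]{KL}, since $P'/P$ contains a regular element.
\end{proof}

Theorem~\ref{main} says little about cliques of PI primes of small degree. For
these we use M\"uller's theorem \cite{Mu} that {\it every clique in an affine
noetherian PI algebra over a field is classically localizable}. The examples in
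Section~\ref{examples} only require the next lemma. It is a consequence of
M\"uller's theorem, but the direct proof is short and we include it.

\begin{lem}\label{comm}
Let $X$ be a clique in an affine noetherian $k$-algebra $R$ such that $R/P$ is
commutative for all $P\in X$. Then $X$ satisfies the intersection condition.
\end{lem}

\begin{proof}
Let $J$ be the commutator ideal of $R$, and put $D=R/J$. Let $D'$ be the image
of $D\otimes_kD$ in $\End_k(J/J^2)$, and let $\alpha,\beta:D\to D'$ be the maps
given by left and right multiplication. Since $J/J^2$ is finitely generated on
each side, the commutative algebra $D'$ is a finite $D$-module via each of
$\alpha$ and $\beta$.

Suppose that $P\rightsquigarrow P'$ is a link between distinct members of $X$,
with bimodule $(P\cap P')/A$. Then $J\not\subseteq A$, since otherwise the left
and right annihilators of this bimodule would coincide. Also
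$J^2\subseteq PP'\subseteq A$. Thus $(J+A)/A$ is a nonzero $D'$-module, and it
is torsion-free over $R/P$ on the left and over $R/P'$ on the right. Any
associated prime $\mathfrak q\subset D'$ of this module therefore satisfies
\begin{equation}\label{contract}
\alpha^{-1}(\mathfrak q)=P/J\qquad\text{and}\qquad
\beta^{-1}(\mathfrak q)=P'/J.
\end{equation}

Let $I=\sum_{i=1}^ha_iR$ be a right ideal contained in no member of $X$. There
is a finitely generated subfield $k_0$ of $k$ over which $D$, $D'$, $\alpha$
and $\beta$ are defined. That is, $D=D_0\otimes_{k_0}k$ and
$D'=D'_0\otimes_{k_0}k$ for affine $k_0$-algebras $D_0$ and $D_0'$, and
$\alpha,\beta$ map $D_0$ into $D'_0$. After enlarging $k_0$ we may assume that
$D_0$ contains the images of the $a_i$, and that $D'_0$ is generated by at most
$m$ elements as a $D_0$-module via either map. For $P\in X$ let $K_P$ be the
field of fractions of the image of $D_0$ in $R/P$. If $P$ and $P'$ are linked,
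then \eqref{contract} shows that $K_P$ and $K_{P'}$ have a common extension of
degree at most $m$ over each of them.

An irreducible polynomial of prime degree $\ell$ stays irreducible over any
field extension of degree less than $\ell$. Fix $P_0\in X$. The field $K_{P_0}$
is finite over a purely transcendental extension of the prime field. So there
are a prime $\ell>m$ and a monic polynomial $f$ of degree $\ell$ over the prime
field that is irreducible over $K_{P_0}$. By the last paragraph this
irreducibility passes along links in both directions. Hence $f$ has no root in
any $K_P$, and the form $g(x,y)=y^\ell f(x/y)$ has only the trivial zero in
each $K_P$.

Define $b_1=a_1$ and $b_i=g(b_{i-1},a_i)$ for $2\leq i\leq h$, writing the
factors of each monomial in any order. Then $b_h\in I$. Given $P\in X$, some
$a_i$ is nonzero in $K_P$, and hence so is $b_h$. Thus $b_h\in\cC(X)$. Left
ideals are treated in the same way.
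\end{proof}

\begin{thm}\label{cliquethm}
Let $R$ be an affine noetherian algebra of finite Gelfand--Kirillov dimension
over an infinite field. Let $X$ be a clique of bounded Goldie rank that
satisfies the second layer condition. Then $X$ is classically localizable in
each of the following cases:
\begin{enumerate}
\item[(1)] $R/P$ is not PI for some $P\in X$;
\item[(2)] the rings $R/P$, for $P\in X$, satisfy a common polynomial identity.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{links} the members of $X$ are incomparable. By
Theorem~\ref{criterion} it therefore suffices to check the intersection
condition. In case (1), Lemma~\ref{links}(1) shows that no $R/P$ with $P\in X$
is PI, and Theorem~\ref{main} applies.

In case (2) put $J=\bigcap_{P\in X}P$. Then $\overline R=R/J^2$ is an affine
noetherian PI algebra. Every link in $\overline R$ is a link in $R$.
Conversely, $J^2\subseteq PP'$ for $P,P'\in X$, so every link between members
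of $X$ survives in $\overline R$. Thus $X$ is a clique of $\overline R$. By
M\"uller's theorem and Theorem~\ref{criterion} it satisfies the intersection
condition in $\overline R$, and hence in $R$.
\end{proof}

For applications the following form is convenient. Let $\overline k$ be an
algebraic closure of $k$.

\begin{cor}\label{cprime}
Let $R$ be an affine noetherian algebra of finite Gelfand--Kirillov dimension
over an infinite field $k$. Suppose that $R$ satisfies the second layer
condition and that every prime ideal of $R\otimes_k\overline k$ is completely
prime. Then:
\begin{enumerate}
\item[(1)] every prime factor ring of $R$ is a domain, and is either
commutative or not PI;
\item[(2)] every clique of $R$ is classically localizable.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $P$ be a prime of $R$. Choose an ideal $\widetilde P$ of
$R\otimes_k\overline k$ that is maximal subject to $\widetilde P\cap R=P$. Then
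$\widetilde P$ is prime, so $R/P$ embeds in the domain
$E=(R\otimes_k\overline k)/\widetilde P$. If $R/P$ is PI, then so is its
central extension $E$. An affine prime PI algebra over $\overline k$ is a
subdirect product of matrix rings over $\overline k$ \cite[\S13.10]{MR}. By
hypothesis these matrix rings are domains, so $E$ is commutative.

(2) By (1) and Lemma~\ref{links}(1), the primes in a given clique have Goldie
rank one, and their factor rings are either all commutative or all non-PI. The
intersection condition holds by Lemma~\ref{comm} in the first case and by
Theorem~\ref{main} in the second. Now apply Lemma~\ref{links} and
Theorem~\ref{criterion}.
\end{proof}

\section{Examples}\label{examples}

We now apply Corollary~\ref{cprime}, starting with enveloping algebras.

\vskip 3pt
\noindent
{\it Proof of Theorem~\ref{env}.}
The base field $k$ is infinite, and $U(\fg)$ is an affine noetherian algebra of
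Gelfand--Kirillov dimension $\dim\fg$. It satisfies the second layer condition;
see \cite[Appendix]{Ja} and \cite{Be}. By \cite[Theorem~3.7.2]{Di}, every prime
ideal of $U(\fg)\otimes_k\overline k=U(\fg\otimes_k\overline k)$ is completely
prime. Hence Corollary~\ref{cprime} applies.
\qed
\vskip 3pt

In positive characteristic $U(\fg)$ is a finite module over its centre, and so
is covered by M\"uller's theorem. Thus the conclusion of Theorem~\ref{env}
holds over every field.

\begin{exthm}\label{quantum}
Let $k$ be any field and suppose that $q\in k^\times$ is not a root of unity.
Then every clique in the algebra $\mathcal O_q(M_n(k))$ of quantum matrices is
classically localizable.
\end{exthm}

\begin{proof}
The existence of $q$ forces $k$ to be infinite. The algebra is affine and
noetherian, of Gelfand--Kirillov dimension $n^2$. Every prime of
$\mathcal O_q(M_n(\overline k))$ is completely prime by \cite{GL}. Cauchon
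\cite{Ca} proved that the prime spectrum of $\mathcal O_q(M_n(k))$ has normal
separation, and this implies the second layer condition
\cite[Chapter~12]{GW}. Now apply Corollary~\ref{cprime}.
\end{proof}

Because Theorem~\ref{main} places no restriction on the cardinality of $X$, one
can also localize at infinitely many cliques at once. Over $\mathbb C$ the sets
in the next example are typically uncountable, so that counting arguments do
not apply to them.

\begin{exthm}\label{uncountable}
Let $\fg$ be as in Theorem~\ref{env}. Fix an integer $j$, and let $X_j$ be the
set of all primes $P$ of $U(\fg)$ such that $U(\fg)/P$ is noncommutative and
has Gelfand--Kirillov dimension $j$. If $X_j$ is nonempty, then it is
classically localizable.
\end{exthm}

\begin{proof}
By Corollary~\ref{cprime}(1), the members of $X_j$ have Goldie rank one and are
exactly the non-PI primes of dimension $j$. Lemma~\ref{links} shows that $X_j$
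is a union of cliques and that its members are incomparable. The result follows
from Theorems~\ref{main} and~\ref{criterion}.
\end{proof}

Some hypothesis of noncommutativity is essential in Theorem~\ref{main} and in
the last example.

\begin{exthm}
For any field $k$, the set $X$ of all height one primes of $k[x,y]$ fails the
intersection condition.
\end{exthm}

\begin{proof}
The ideal $(x,y)$ lies in no member of $X$, but each of its elements does.
\end{proof}

\begin{rem}
Theorem~\ref{cliquethm} leaves three cases untreated, even for affine
noetherian algebras of finite Gelfand--Kirillov dimension. The first is that of
a finite base field, over which Proposition~\ref{generic} has no content. The
second is that of cliques of unbounded Goldie rank, where the uniformity in
Lemma~\ref{spread} is lost. The third is that of cliques of PI primes with
unbounded PI degree. In the third case Theorem~\ref{main} still applies if the
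Goldie ranks are at most $r$ and only finitely many members of the clique have
PI degree at most $r\sqrt d$. None of these cases occurs for the algebras in
Theorem~\ref{env} or Example~\ref{quantum}.
\end{rem}

\begin{thebibliography}{GW}

\bibitem[Be]{Be} A. D. Bell, {\it Localization and ideal theory in iterated
differential operator rings}, J. Algebra {\bf 106} (1987), 376--402.

\bibitem[Br]{Br} K. A. Brown, {\it Ore sets in enveloping algebras},
Compositio Math. {\bf 53} (1984), 347--367.

\bibitem[Ca]{Ca} G. Cauchon, {\it Spectre premier de $O_q(M_n(k))$: image
canonique et s\'eparation normale}, J. Algebra {\bf 260} (2003), 519--569.

\bibitem[Di]{Di} J. Dixmier, {\it Enveloping Algebras}, Grad. Stud. Math. 11,
Amer. Math. Soc., Providence, 1996.

\bibitem[Fl]{Fl} H. Flanders, {\it On spaces of linear transformations with
bounded rank}, J. London Math. Soc. {\bf 37} (1962), 10--16.

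\bibitem[GL]{GL} K. R. Goodearl and E. S. Letzter, {\it Prime factor algebras
of the coordinate ring of quantum matrices}, Proc. Amer. Math. Soc. {\bf 121}
(1994), 1017--1025.

\bibitem[GW]{GW} K. R. Goodearl and R. B. Warfield, Jr., {\it An Introduction
to Noncommutative Noetherian Rings}, 2nd ed., Cambridge Univ. Press, Cambridge,
2004.

\bibitem[Ja]{Ja} A. V. Jategaonkar, {\it Localization in Noetherian Rings},
London Math. Soc. Lecture Note Ser. 98, Cambridge Univ. Press, Cambridge, 1986.

\bibitem[KL]{KL} G. R. Krause and T. H. Lenagan, {\it Growth of Algebras and
Gelfand--Kirillov Dimension}, revised ed., Grad. Stud. Math. 22, Amer. Math.
Soc., Providence, 2000.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, {\it Noncommutative
Noetherian Rings}, Wiley, Chichester, 1987.

\bibitem[Mu]{Mu} B. J. M\"uller, {\it Affine Noetherian PI-rings have enough
clans}, J. Algebra {\bf 97} (1985), 116--129.

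\bibitem[SZ]{SZ} S. P. Smith and J. J. Zhang, {\it A remark on
Gelfand--Kirillov dimension}, Proc. Amer. Math. Soc. {\bf 126} (1998),
349--352.

\bibitem[St]{St} J. T. Stafford, {\it The Goldie rank of a module}, in:
Noetherian Rings and Their Applications, Math. Surveys Monogr. 24, Amer. Math.
Soc., Providence, 1987, 1--20.

\bibitem[Wa]{Wa} R. B. Warfield, Jr., {\it Noncommutative localized rings}, in:
S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paule Malliavin (Paris, 1985),
Lecture Notes in Math. 1220, Springer, Berlin, 1986, 178--200.

\end{thebibliography}

\end{document}
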